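\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheo}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newenvironment{rem}{\noindent\textbf{Remark.}}{\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\operatorname{wt}}

\title{Integrable symplectic mappings with a harmonic thin lens:\\ McMillan's problem in two degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\selectlanguage{english}
\maketitle

\hrule
\vspace{10pt}

\begin{abstract}
\textit{We show that a linear accelerator lattice containing one thin lens whose potential obeys Laplace's equation can be Liouville integrable and stable, with tunes that depend non-degenerately on the amplitudes. The lens is a straight current-carrying wire and both tunes of the lattice equal $1/3$. Conversely, for first integrals polynomial in the momenta of any degree, and for any non-degenerate linear lattice, coupled or not, every stable nonlinear integrable system with one such lens belongs to one of two explicit families.}
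\end{abstract}

\selectlanguage{french}
\begin{abstract}
\textit{Nous montrons qu'une maille lin\'eaire d'acc\'el\'erateur munie d'une lentille mince \`a potentiel harmonique peut \^etre int\'egrable au sens de Liouville et stable, avec une torsion non d\'eg\'en\'er\'ee. R\'eciproquement, tout syst\`eme non lin\'eaire stable de ce type, \`a maille non d\'eg\'en\'er\'ee et \`a int\'egrales polynomiales en les moments, appartient \`a l'une de deux familles explicites.}
\end{abstract}
\selectlanguage{english}

\vspace{10pt}
\hrule

\tableofcontents

\section{Introduction-Organization}

It is a long-standing problem of accelerator physics to design a focusing system that is nonlinear and in which the motion is nevertheless regular. With one transverse degree of freedom it was solved by McMillan \cite{mcmillan}: a linear lattice followed by a suitable thin lens gives an integrable area-preserving map with a stable fixed point. Actual beams have two transverse degrees of freedom, and Maxwell's equations then force the potential of a lens in vacuum to be a \textit{harmonic} function. By McMillan's problem in two degrees of freedom we mean the following question. Can a linear lattice and a harmonic thin lens produce a motion that is integrable, stable and nonlinear?

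Integrable four-dimensional extensions of McMillan's map were found by McLachlan \cite{mclachlan}, Suris \cite{suris}, and Danilov and Perevedentsev \cite{dp}. Those used for stable motion have non-harmonic potentials, so they require charges in the path of the beam. The complexified McMillan map has a harmonic potential but is unstable; see \cite{zolkin} for a discussion. With harmonic thin lenses, Danilov \cite{danilov} obtained nearly integrable stable motion. Danilov and Nagaitsev \cite{dn} reached exact integrability by giving up thin lenses for a field that varies continuously along the orbit. The ring IOTA approximates this field by a row of magnets \cite{iota}. To our knowledge, no exact stable solution with a harmonic thin lens was known.\\

We answer the question affirmatively and we determine the possible solutions. Write the position of the particle at its $n$-th passage through the lens as a complex number $q_n$. The solutions are found among the recurrences
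\begin{align}
q_{n+1}+q_n+q_{n-1}&=c+\frac{a}{\bar q_n}, & a&\in\R^*,\ c\in\R, \tag{R}\label{R}\\
q_{n+1}+\bar q_n+q_{n-1}&=c+\frac{a}{q_n}, & a&\in\C^*,\ c\in\R. \tag{M}\label{M}
\end{align}
The first one describes a straight wire parallel to the beam, in a lattice with phase advance $2\pi/3$ and equal beta functions in the two planes.

As a \textit{complex} map, (\ref{M}) is not new. If $q_n$ and $\bar q_n$ are treated as independent variables, it is a B\"acklund transformation of the periodic dressing chain of length six \cite{vs,adler,ny}. For real $a$ it is a case of the map of type $A_5^{(1)}$ studied, together with its two conserved quantities, by Carstea and Takenawa \cite{ct}. Our contribution is the real form that turns this map into a harmonic lens, its stability and its twist, and the converse theorem. The converse rests on a count of zeros and poles of the iterates, in the spirit of singularity confinement \cite{grp}, algebraic entropy \cite{bv} and Halburd's method \cite{halburd}.\\

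Sections \ref{notations} and \ref{integrability} fix the notations and the definitions. In section \ref{families} we study (\ref{R}) and (\ref{M}). Section \ref{degrees} gives a necessary condition for integrability in terms of degree growth. In section \ref{main} we prove the main theorem:

\begin{maintheo}
If $c\neq0$ and $-1/16<a/c^2<1/4$, the map (\ref{R}) is integrable and has a stable closed orbit with non-degenerate twist. Conversely, let a non-degenerate linear lattice and a harmonic thin lens define a map that has a stable nonlinear closed orbit and is integrable with first integrals polynomial in the momenta. Then this map is equivalent to (\ref{R}) or to (\ref{M}).
\end{maintheo}

Section \ref{examples} contains examples. The converse concerns one lens per period; we do not classify systems with several different lenses.

\section{Notations-Hypotheses}\label{notations}

The following conventions hold throughout.
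\begin{itemize}
\item The phase space $\R^4$ has coordinates $(q,p)\in\R^2\times\R^2$ and the standard symplectic form $\omega$. We identify $\R^2$ with $\C$.
\item An $\R$-linear map of the plane is written $q\mapsto\beta q+\beta'\bar q$. It is \textit{conformal} if $\beta'=0$ and \textit{anticonformal} if $\beta=0$. Its transpose is $q\mapsto\bar\beta q+\beta'\bar q$.
\item The \textit{lattice} is an affine symplectic map $L$ of $\R^4$, with linear part
$L_0=\left(\begin{smallmatrix}L_{11}&B\\ L_{21}&L_{22}\end{smallmatrix}\right)$.
It is always assumed \textit{non-degenerate}: $\det B\neq0$. For an uncoupled stable lattice this only excludes integer and half-integer tunes.
\item The \textit{lens} is $K(q,p)=(q,p+\nabla U(q))$, where $U$ is harmonic on a connected open set $\Omega\subset\C$. Thus $\nabla U=\overline{F(q)}$ with $F$ holomorphic.
\item $f=L\circ K$ is the \textit{thin lens map}. A \textit{closed orbit} is a fixed point of $f$.
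\item $V=\C^4$ is the complexified phase space. The linear forms $z=q_x+iq_y$ and $w=q_x-iq_y$ extend $q$ and $\bar q$ to $V$. We put $e=\frac12(0,0;1,i)$ and $\bar F(w)=\overline{F(\bar w)}$. Then $z=2\omega(\cdot,e)$, $w=2\omega(\cdot,\bar e)$, and
$$K(\xi)=\xi+F(z(\xi))\,e+\bar F(w(\xi))\,\bar e .$$
\end{itemize}

\section{Integrability of a thin lens map}\label{integrability}

Eliminating the momenta from an orbit $(q_n,p_n)$ of $f$ gives
\begin{equation}\label{rec}
Nq_{n+1}+{}^tNq_{n-1}=Sq_n+c+\overline{F(q_n)},
\end{equation}
where $N=B^{-1}$, the matrix $S=B^{-1}L_{11}+L_{22}B^{-1}$ is symmetric, and $c\in\C$. Every recurrence of this form, with $N$ invertible and $S$ symmetric, comes from a thin lens map. The pair $(u,v)=(q_{n-1},q_n)$ is an affine coordinate system on the phase space, in which $\omega=\sum N_{ij}\,du_i\wedge dv_j$.

The recurrence (\ref{R}) has the form (\ref{rec}) with $N=1$, $S=-1$ and $F=a/q$. So has the complex conjugate of (\ref{M}), with $Nq=\bar q$, $S=-1$ and $F=a/q$.

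Two thin lens maps are \textit{equivalent} if their recurrences have the same solutions after a substitution $q\mapsto\lambda q+\mu$ with $\lambda\in\C^*$ and $\mu\in\C$.

\begin{defi}
The map $f$ is integrable if it has two functionally independent real first integrals in involution which are polynomial in $p$, with coefficients analytic on $\Omega$.
\end{defi}

\begin{defi}
A closed orbit is stable if some analytic first integral defined near it has a non-degenerate minimum there. It is nonlinear if $f$ is not analytically conjugate to its linear part near it.
\end{defi}

A stable closed orbit has a basis of invariant neighbourhoods, and all solutions of the linearized recurrence are bounded. Nonlinearity is the weakest form of the requirement that the frequencies depend on the amplitudes.

\begin{lem}\label{rational}
Let $I$ be a non-constant real first integral of $f$, polynomial in $p$ with coefficients analytic on $\Omega$. Then $I$ is a polynomial and $F$ is a rational function.
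\end{lem}

\begin{proof}
In the coordinates $(u,v)$, the function $I$ is polynomial in $u$. Write $f(u,v)=(v,v')$. For fixed $v$, the map $u\mapsto v'$ is affine and invertible. So the identity $I(v,v')=I(u,v)$ shows that $I$ is also polynomial, of bounded degree, in its second argument. Hence $I$ is a polynomial.

Put $J=I\circ L$ and write the momentum as $se+s'\bar e$. The identity $J\circ K=I$ reads
$$J\big(z,w,s+F(z),s'+\bar F(w)\big)=I(z,w,s,s').$$
Suppose that $J$ does not depend on $s$. Being real, it does not depend on $s'$ either. Then $I$ depends only on $v$, and $I(v')=I(v)$ forces $I$ to be constant. So $J$ has degree $d\geq1$ in $s$. Fix general values of $w$ and $s'$ and compare the coefficients of $s^{d-1}$. This gives $d\,J_d(z)F(z)+J_{d-1}(z)=I_{d-1}(z)$, where $J_d\neq0$, $J_{d-1}$ and $I_{d-1}$ are polynomials.
\end{proof}

\section{Two integrable families}\label{families}

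\subsection{First integrals}

We begin with (\ref{M}), that is, with the map
$$f_M(u,v)=(v,\ c+a/v-\bar v-u).$$
It preserves $\omega=\Re(du\wedge dv)$. Put
$$P=uv-a,\qquad Q=c-u-\bar v,$$
\begin{equation}\label{GH}
H=|PQ|^2,\qquad G=c\,\Re(PQ)+2\,\Im P\ \Im(vQ).
\end{equation}

\begin{lem}\label{integrals}
The polynomials $G$ and $H$ are functionally independent first integrals of $f_M$. They are invariant under $(u,v)\mapsto(v,u)$.
\end{lem}

\begin{proof}
Let a prime denote composition with $f_M$. Substitution gives
\begin{equation}\label{PQ}
P'=vQ,\qquad \overline{Q'}=P/v .
\end{equation}
Hence $P'\overline{Q'}=PQ$, and $H'=H$. Next,
$$\Im(vQ)-\Im(u\bar Q)=c\,\Im Q,\qquad \Re(PQ)-\Re(P\bar Q)=-2\,\Im P\,\Im Q .$$
This yields a second expression for $G$:
\begin{equation}\label{G2}
G=c\,\Re(P\bar Q)+2\,\Im P\ \Im(u\bar Q).
\end{equation}
By (\ref{G2}) and (\ref{PQ}), $G'=c\,\Re(PQ)+2\,\Im(vQ)\,\Im P=G$. The exchange of $u$ and $v$ fixes $P$ and conjugates $Q$. So it fixes $H$, and it fixes $G$ by (\ref{G2}).

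Finally, fix $v\neq0,c$. As polynomials in $u$, the functions $H$ and $G$ have the leading forms $|v|^2|u|^4$ and $\Re\big(v(v-c)u^2\big)-|v|^2|u|^2$. These forms are functionally independent, hence so are $H$ and $G$.
\end{proof}

\subsection{Linearization at a closed orbit}

Let $(q,q)$ be a fixed point of $f_M$ and put $\kappa=a/q^2$. The linearized recurrence is
$$\delta_{n+1}+\delta_{n-1}=-\bar\delta_n-\kappa\delta_n .$$
The $\R$-linear map on the right has the eigenvalues
$$t_{1,2}=-\Re\kappa\mp\sqrt{1-(\Im\kappa)^2}.$$
We call the closed orbit \textit{elliptic} if $t_1$ and $t_2$ are real, distinct, and lie in $(-2,2)$. In that case write $t_j=2\cos\theta_j$, and let $u_j,v_j$ be the coordinates of $u-q$ and $v-q$ in an eigenbasis. The invariant quadratic forms of the linearized map are the linear combinations of
$$E_j=u_j^2-t_ju_jv_j+v_j^2,\qquad j=1,2,$$
and $E_1+E_2$ is positive definite. If $\theta_1,\theta_2,2\pi$ are linearly independent over $\mathbb Q$, every invariant polynomial of the linearized map is a polynomial in $E_1,E_2$.

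\begin{prop}\label{involution}
We have $\{G,H\}=0$. Hence $f_M$ is integrable.
\end{prop}

\begin{proof}
The bracket is a polynomial first integral. It is odd under the exchange of $u$ and $v$, because this exchange reverses $\omega$.

Suppose first that there is an elliptic closed orbit with $\theta_1,\theta_2,2\pi$ independent. If $\{G,H\}\neq0$, its lowest homogeneous part at this point is invariant under the linearized map. (This is the junior part argument of Ziglin \cite{ziglin}; see \cite{cr} for maps.) This part is therefore a polynomial in $E_1,E_2$, so it is even under the exchange. This is a contradiction.

For $q$ near $1$, the point $(q,q)$ is fixed when $a=q^2-q$ and $c=1+2\Re q$, and then $\kappa=1-1/q$. The maps $q\mapsto a/c^2$ and $q\mapsto\kappa$ are local diffeomorphisms at $q=1$. So is $\kappa\mapsto(t_1,t_2)$ at every small non-real $\kappa$. Real rescalings of $u,v$ replace $(a,c)$ by $(\rho^2a,\rho c)$. The previous paragraph therefore applies to a dense subset of a non-empty open set of parameters $(a,c)\in\C\times\R$. Since $\{G,H\}$ is polynomial in $a,\bar a,c$, it vanishes for all parameters.
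\end{proof}

\begin{prop}\label{stable}
Every elliptic closed orbit of $f_M$ is stable.
\end{prop}

\begin{proof}
The differentials of $G$ and $H$ vanish at the closed orbit, since $1$ is not a multiplier. Their Hessians are combinations of $E_1$ and $E_2$. It suffices to show that these Hessians are linearly independent, for then a linear combination of $G$ and $H$ has quadratic part $E_1+E_2$.

At the fixed point, $Q$ has a real value $Q_0$, and $P=qQ_0$ by (\ref{PQ}). Thus $Q_0=q(1-\kappa)$. This is not zero, because $\kappa=1$ would give $t_1=-2$. For $u=q+\delta$ and $v=q$ we have $P=q(Q_0+\delta)$ and $Q=Q_0-\delta$. The quadratic parts of $H$ and $G$ in $\delta$ are therefore
$$-2|q|^2Q_0^2\,\Re(\delta^2)\qquad\text{and}\qquad -c\,\Re(q\delta^2)-2\big(\Im(q\delta)\big)^2 .$$
The first form is non-zero and has trace zero. The second has non-zero trace.
\end{proof}

Now let $a$ be real, and let $f_R(u,v)=(v,\ c+a/\bar v-v-u)$ be the map (\ref{R}). Put $\iota(u,v)=(u,\bar v)$ and $\sigma(u,v)=(\bar u,\bar v)$. Then
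\begin{equation}\label{twin}
\iota\circ f_R=\sigma\circ f_M\circ\iota .
\end{equation}
The map $\iota$ exchanges the symplectic forms of (\ref{R}) and (\ref{M}). The map $\sigma$ commutes with $f_M$ and preserves $G$ and $H$. Hence $f_R$ is integrable, with first integrals $G\circ\iota$ and $H\circ\iota$.

\subsection{Dependence of the tunes on the amplitudes}

The twist at a closed orbit is \textit{non-degenerate} if, in the Birkhoff normal form, the Jacobian matrix of the two frequencies with respect to the two actions is invertible at the origin. The normal form then has non-zero resonant cubic terms, so the closed orbit is nonlinear.

\begin{prop}\label{twist}
Let $a$ be real and let $q$ be a real closed orbit with $0<|\kappa|<1$. Then it is stable and has non-degenerate twist, for both $f_R$ and $f_M$.
\end{prop}

\begin{proof}
For $f_M$ we have $t_{1,2}=-\kappa\mp1$. Stability follows for both maps from Proposition \ref{stable} and (\ref{twin}). By (\ref{twin}) it is enough to compute the twist of $f_R$.

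Rescale so that $q=1$, and write $q_n=1+x_n+iy_n$. Up to terms of order four,
\begin{align*}
x_{n+1}+x_{n-1}+(1+\kappa)x_n&=\kappa\,(x_n^2-y_n^2-x_n^3+3x_ny_n^2),\\
y_{n+1}+y_{n-1}+(1-\kappa)y_n&=\kappa\,(-2x_ny_n+3x_n^2y_n-y_n^3).
\end{align*}
The linear frequencies of $f_R$ satisfy $2\cos\theta_1=-1-\kappa$ and $2\cos\theta_2=-1+\kappa$. Because of the symmetry $y\mapsto-y$, only the resonances $k_1\theta_1+k_2\theta_2\in2\pi\Z$ with $k_2$ even can obstruct the normal form. Those with $0<|k_1|+|k_2|\leq4$ require $\kappa\in\{0,\pm1,\pm3\}$. So the Birkhoff normal form exists to the required order, and its coefficients are given by the Lindstedt expansion.

Start from $x_n=\alpha\cos\phi_1$ and $y_n=\beta\cos\phi_2$, where $\phi_j=n\theta_j+\text{const}$. The terms of order two are
\begin{align*}
x^{(2)}&=\frac{\kappa(\alpha^2-\beta^2)+\alpha^2\cos2\phi_1}{2(3+\kappa)}+\frac{\beta^2\cos2\phi_2}{2(1-\kappa)},\\
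y^{(2)}&=-\kappa\alpha\beta\left(\frac{\cos(\phi_1+\phi_2)}{\Delta_+}+\frac{\cos(\phi_1-\phi_2)}{\Delta_-}\right),
\end{align*}
where $\Delta_\pm=2\cos(\theta_1\pm\theta_2)+1-\kappa$. The numbers $\Delta_\pm$ have sum $(1-\kappa)(3+\kappa)$ and product $-\kappa(1-\kappa)(3+\kappa)$. Hence $\Delta_+^{-1}+\Delta_-^{-1}=-1/\kappa$. Collecting the terms of order three in $\cos\phi_1$ and $\cos\phi_2$ gives the corrected frequencies:
$$
\begin{pmatrix}2\cos\theta_1\\2\cos\theta_2\end{pmatrix}
=\begin{pmatrix}-1-\kappa\\-1+\kappa\end{pmatrix}
+\frac{\kappa}{4(3+\kappa)}
\begin{pmatrix}\kappa-7&2(3-\kappa)\\[2pt] 2(3-\kappa)&-\frac{(3-\kappa)(5-\kappa)}{1-\kappa}\end{pmatrix}
\begin{pmatrix}\alpha^2\\ \beta^2\end{pmatrix}+\cdots
$$
The square matrix has determinant $(3-\kappa)(23+4\kappa-3\kappa^2)/(1-\kappa)$, which is positive for $|\kappa|<1$. To leading order, the actions are non-zero multiples of $\alpha^2$ and $\beta^2$.
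\end{proof}

\section{Degree growth}\label{degrees}

In this section $F$ is rational, so that $f$ is a birational symplectic map of $V$. Its first dynamical degree is $\lambda(f)=\lim(\deg f^n)^{1/n}$. We put $z_n=z\circ f^n$ and $w_n=w\circ f^n$.

\subsection{The dynamical degree of an integrable map}

We use two published results.
\begin{itemize}
\item (Dinh and Nguyen \cite{dinhnguyen}, a case of the product formula.) Let a birational map preserve each fibre of a dominant rational map with irreducible general fibre. Then its first dynamical degree is that of its restriction to a very general fibre.
\item (Xie \cite{xie}.) Let $g$ be a birational map of a smooth complex projective surface with $\lambda(g)>1$. Then the periodic points of $g$ whose orbits avoid the indeterminacy set are Zariski dense.
\end{itemize}

\begin{lem}\label{entropy}
If $f$ has two independent rational first integrals $I_1,I_2$ in involution, then $\lambda(f)=1$.
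\end{lem}

\begin{proof}
Some iterate of $f$ acts trivially on the algebraic closure of $\C(I_1,I_2)$ in $\C(V)$. Let $g$ be its restriction to a component $Y$ of a very general fibre of $(I_1,I_2)$. The Hamiltonian vector fields of $I_1$ and $I_2$ are tangent to $Y$ and invariant under $g$. They form a frame on a dense Zariski open subset of $Y$.

If $\lambda(f)>1$, then $\lambda(g)>1$, so some iterate $g^k$ has a fixed point in this open subset. Since $g^k$ commutes with the two local flows, it is the identity near that point. This contradicts $\lambda(g)>1$.
\end{proof}

\begin{lem}\label{infinity}
If $\lambda(f)=1$, then $F(z)=O(z)$ at infinity.
\end{lem}

\begin{proof}
Suppose that $F$ has a pole of order $d\geq2$ at infinity. Let $r_n$ be the larger of the pole orders of $z_n$ and $w_n$ along the hyperplane at infinity of $V$. We have $r_{-1}=r_0=1$. If $r_n\geq r_{n-1}\geq1$, the vector $(F(z_n),\bar F(w_n))$ has a pole of order at least $dr_n>r_n$. By (\ref{rec}), $r_{n+1}\geq dr_n$. Hence $\lambda(f)\geq d$.
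\end{proof}

The affine part of $F$ can be absorbed in $L$ without changing $B$. For the rest of the section we assume that $F$ \textit{vanishes at infinity and has $m\geq1$ poles}, counted with multiplicity.

\subsection{Poles of the iterates}

The \textit{polar hyperplanes} of $V$ are $\{z=\zeta\}$ and $\{w=\bar\zeta\}$, where $\zeta$ is a pole of $F$. Any affine hyperplane $\Pi\subset V$ has an equation $\omega(\cdot,e_\Pi)=\text{const}$. The vector $e_\Pi$ is unique up to a scalar and is parallel to $\Pi$, so $\Pi/\C e_\Pi$ is an affine plane. For a polar hyperplane, $e_\Pi$ is $e$ or $\bar e$.

Fix an irreducible hypersurface $D\subset V$, and let $\xi$ be one of the rational maps $f^n$ or $K\circ f^n$ with $n\geq0$. We say that $\xi$ is \textit{regular}, or has order $0$, if its coordinates have no pole along $D$. Since $\xi$ has Jacobian $1$, it is then a local isomorphism at a general point of $D$. In particular it maps $D$ onto a dense subset of a hypersurface.

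\begin{defi}
The map $\xi$ escapes along the hyperplane $\Pi$ with order $r\geq1$ if $\xi=\tau e_\Pi+\xi'$, where
\begin{itemize}
\item the rational function $\tau$ has a pole of order $r$ along $D$;
\item $\xi'$ has no pole along $D$, maps $D$ into $\Pi$, and induces a dominant map from $D$ to $\Pi/\C e_\Pi$.
\end{itemize}
\end{defi}

In that case $L\circ\xi$ escapes along $L(\Pi)$ with the same order. The next lemma describes the effect of the lens. We say that there is a \textit{hit} if $F(z\circ\xi)$ or $\bar F(w\circ\xi)$ has a pole along $D$.

\begin{lem}\label{lens}
Suppose that $\xi$ is regular or escapes along a hyperplane $\Pi$.
\begin{itemize}
\item[(i)] If $\xi$ escapes along $\Pi$, there is a hit if and only if $\Pi$ is polar.
\item[(ii)] If there is no hit, $K\circ\xi$ has the same type as $\xi$: it is regular, or it escapes along $\Pi$ with the same order.
\item[(iii)] If there is a hit, only one of $F(z\circ\xi)$ and $\bar F(w\circ\xi)$ has a pole, and $K\circ\xi$ is regular or escapes along a polar hyperplane. The order of that pole is at most the larger of the orders of $\xi$ and $K\circ\xi$.
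\end{itemize}
\end{lem}

\begin{proof}
Let $\xi$ escape along $\Pi$. If $z(e_\Pi)\neq0$, then $z\circ\xi$ has a pole, so $F(z\circ\xi)$ vanishes on $D$. If $z(e_\Pi)=0$, then $e$ is parallel to $\Pi$ and $z$ descends to $\Pi/\C e_\Pi$. In this case $z\circ\xi$ is regular, and it is non-constant on $D$ unless $\Pi$ is a level set of $z$. The same holds for $w$. This proves (i).

If $\Pi$ is not polar, the terms $F(z)e$ and $\bar F(w)\bar e$ that do not vanish on $D$ are parallel to $\Pi$. Adding them preserves $z$ and $w$, so it induces a birational map of $\Pi/\C e_\Pi$. This proves (ii), the regular case being obvious.

For (iii), suppose that $F(z\circ\xi)$ has a pole. Then $z\circ\xi$ is equal on $D$ to a pole $\zeta$ of $F$. Whether $\xi$ is regular or escapes, we can write $\xi=\tau e+\xi'$, where $\xi'$ is regular and maps $D$ dominantly to $\{z=\zeta\}/\C e$. So $w\circ\xi$ is regular and non-constant on $D$, and $\bar F(w\circ\xi)$ is regular. The assertions now follow from
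$$K\circ\xi=\big(\tau+F(z\circ\xi)\big)e+\big(\xi'+\bar F(w\circ\xi)\bar e\big).\qedhere$$
\end{proof}

\subsection{A necessary condition for integrability}

Let $B_j$ be the upper right block of $L_0^j$. Then
\begin{equation}\label{Bj}
B_0=0,\qquad B_1=B,\qquad NB_{j+1}+{}^tNB_{j-1}=SB_j .
\end{equation}
Write $B_jq=\beta_jq+\beta_j'\bar q$, and let $\varepsilon_j\in\{0,1,2\}$ be the number of non-zero coefficients among $\beta_j,\beta_j'$. Since $z(L_0^je)=\beta_j'$ and $w(L_0^je)=\bar\beta_j$, exactly $\varepsilon_j$ of the two forms $z,w$ are non-zero on $L_0^je$. The same holds for $L_0^j\bar e$. By (\ref{Bj}), two consecutive numbers $\varepsilon_j$ cannot both vanish.

\begin{defi}
The return time $k(\Pi)\leq\infty$ of a polar hyperplane $\Pi$ is the least $k\geq1$ such that $L^k(\Pi)$ is polar. The weight of $\Pi$ is
$$\wt(\Pi)=\sum_{0<j<k(\Pi)}\varepsilon_j .$$
\end{defi}

If $k=k(\Pi)$ is finite, then $B_k=0$. Otherwise the weight is infinite.

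\begin{prop}\label{weight}
If $\lambda(f)=1$, some polar hyperplane satisfies $m\wt(\Pi)\leq2$.
\end{prop}

\begin{proof}
For an irreducible hypersurface $D$ of $\mathbb P^4\supset V$, let $\pi_n(D)$ be the sum of the pole orders of $z_n$ and $w_n$ along $D$. Let $\varphi_n(D)$ be the same sum for $F(z_n)$ and $\bar F(w_n)$. With $d_n=\deg z_n+\deg w_n$, we have
\begin{equation}\label{sums}
\sum_D\pi_n(D)\deg D=d_n,\qquad \sum_D\varphi_n(D)\deg D=m\,d_n .
\end{equation}
Along the hyperplane at infinity, $f^n-L_0^n$ has no pole, by induction on $n$. So $\varphi_n=0$ there.

Fix $D\subset V$. The map $f^0$ is regular, so Lemma \ref{lens} applies inductively to every $f^n$. Suppose that there is a hit at time $n$ and that $K\circ f^n$ escapes along the polar hyperplane $\Pi$ with order $r$. We then say that an \textit{excursion of order $r$} starts at time $n$. For $1\leq j\leq k(\Pi)$, the map $f^{n+j}$ escapes along $L^j(\Pi)$ with order $r$, so
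$$\pi_{n+j}(D)=r\varepsilon_j .$$
If $k(\Pi)$ is finite, the excursion ends with the next hit, at time $n+k(\Pi)$. Distinct excursions do not overlap.

By Lemma \ref{lens}(iii), a hit at time $n$ starts or ends an excursion of order at least $\varphi_n(D)$. Let $R_\nu$ be the sum of the orders of the excursions that start at times $\leq\nu$. An excursion has at most two ends, so
$$\sum_{n\leq\nu}\varphi_n(D)\leq2R_\nu .$$

Suppose that $m\wt(\Pi)\geq3$ for every polar $\Pi$. We also have $\varepsilon_1+\dots+\varepsilon_6\geq3$. So an excursion of order $r$ contributes at least $3r/m$ to $\sum_n\pi_n(D)$ within six steps of its start. Therefore
$$\sum_{n\leq\nu}\varphi_n(D)\leq\frac{2m}{3}\sum_{n\leq\nu+6}\pi_n(D).$$
Summing over $D$ and using (\ref{sums}), we get $\sum_{n\leq\nu+6}d_n\geq\frac32\sum_{n\leq\nu}d_n$ for all $\nu$. Since $0<d_n\leq2\deg f^n$, this gives $\lambda(f)>1$.
\end{proof}

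One borderline case needs a closer look.

\begin{lem}\label{skew}
Let $c\in\R$ and $b\in\C\setminus\R$. The map defined by $q_{n+1}+q_n+q_{n-1}=c+b/\bar q_n$ has $\lambda(f)>1$.
\end{lem}

\begin{proof}
The complexified recurrence is
$$z_{n+1}+z_n+z_{n-1}=c+b/w_n,\qquad w_{n+1}+w_n+w_{n-1}=c+\bar b/z_n .$$
Here $m=1$, $\varepsilon_1=\varepsilon_2=1$, and both return times equal $3$. Fix $D\subset V$. We claim that every hit has $\varphi_n(D)=1$ and starts an excursion of order $1$.

By symmetry, suppose that the first hit, at time $n$, is a zero of $z_n$. This zero is simple, because $f^n$ is a local isomorphism at a general point of $D$. Moreover $z_nw_{n+1}=\bar b$ on $D$.

More generally, suppose that $z_n$ has a simple zero and that $z_nw_{n+1}$ is a constant $\gamma\neq0$ on $D$. Then $w_{n+1}$ and $w_{n+2}$ have simple poles, their ratio is $-1$ on $D$, and $w_{n+3}$ is regular. From
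$$z_{n+3}-z_n=\frac b{w_{n+2}}-\frac b{w_{n+1}}$$
and from the equation for $w_{n+4}$, we obtain on $D$
$$z_{n+3}w_{n+2}=2b-\gamma,\qquad z_{n+3}w_{n+4}=\gamma+\bar b-2b .$$
The successive constants are thus $\gamma_j=\bar b+j(\bar b-2b)$ for $j\geq0$. We have $\Im\gamma_j=-(3j+1)\Im b$ and $\Im(2b-\gamma_j)=(3j+3)\Im b$, and neither vanishes. So $z_{n+3}$ again has a simple zero and $w_{n+4}$ a simple pole. The claim follows by induction.

Consequently $2\sum_{n\leq\nu}\varphi_n(D)\leq\sum_{n\leq\nu+2}\pi_n(D)$ for every $D$. By (\ref{sums}), $\sum_{n\leq\nu+2}d_n\geq2\sum_{n\leq\nu}d_n$.
\end{proof}

\section{Integrability and stability}\label{main}

\subsection{Statement of the main theorem}

\begin{theo}\label{theorem}
\begin{itemize}
\item[(i)] The thin lens maps (\ref{R}) and (\ref{M}) are integrable. If $a$ is real, $c\neq0$ and $-1/16<a/c^2<1/4$, each of them has a stable closed orbit with non-degenerate twist.
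\item[(ii)] Every integrable thin lens map with a stable nonlinear closed orbit is equivalent to a map (\ref{R}) or to a map (\ref{M}).
\end{itemize}
\end{theo}

\subsection{Proof of the existence}

Integrability was proved in section \ref{families}. The function $\kappa\mapsto\kappa/(3-\kappa)^2$ maps $(-1,1)$ bijectively onto $(-1/16,1/4)$. Choose $\kappa\in(-1,1)$ with $\kappa/(3-\kappa)^2=a/c^2$; it is not zero since $a\neq0$. Then $q=c/(3-\kappa)$ is a real closed orbit and $a/q^2=\kappa$. Proposition \ref{twist} applies. \hfill$\square$

\subsection{Proof of the classification}

We first set aside the maps that are complexifications of plane maps.

\begin{lem}\label{holomorphic}
Suppose that $N$ is conformal or anticonformal and that $S$ is anticonformal (possibly zero). Then $f$ has no stable nonlinear closed orbit.
\end{lem}

\begin{proof}
The right-hand side of (\ref{rec}) is antiholomorphic in $q_n$. If $N$ is anticonformal, $f$ is holomorphic in the coordinates $(u,v)$. If $N$ is conformal, $f$ is antiholomorphic in the coordinates $(\bar u,v)$.

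We apply the classical averaging argument of H.~Cartan. Centre the coordinates at a stable closed orbit, and let $\Lambda$ be the linear part of $f$ there. The maps $\Lambda^{-n}\circ f^n$ are holomorphic, tangent to the identity, and uniformly bounded on a fixed neighbourhood of the origin. A subsequence of their Ces\`aro means converges to a holomorphic map $h$, tangent to the identity, with $h\circ f=\Lambda\circ h$.
\end{proof}

Let $f$ be as in Theorem \ref{theorem}(ii). By Lemmas \ref{rational}, \ref{entropy} and \ref{infinity}, $F$ is rational, $\lambda(f)=1$, and $F=O(z)$ at infinity. Absorb the affine part of $F$ in $L$. Since $f$ is not affine, $F$ has $m\geq1$ poles. By Proposition \ref{weight} there is a polar hyperplane $\Pi$ with
$$m\wt(\Pi)\leq2 .$$
Its return time $k$ is finite, $B_k=0$, and $\varepsilon_{k-1}\geq1$.

When $m=1$ we translate the pole to the origin, so that $F=a/q$. As $L^k(\Pi)$ is polar and $L$ is real, we then have:
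\begin{itemize}
\item[$(*)$] on the orbits of $L$, the position $q_k$ is a constant multiple of $q_0$ or of $\bar q_0$.
\end{itemize}
Note that $B_2=BSB$ by (\ref{Bj}). We distinguish two cases.\\

\noindent\textbf{The case $S=0$.} By Lemma \ref{holomorphic}, $Nq=\eta q+\eta'\bar q$ with $\eta\eta'\neq0$, and $\varepsilon_1=2$. Since $\varepsilon_2=0$, we have $\varepsilon_3\geq1$. The bound on the weight thus forces $m=1$ and $k=2$.

On the orbits of $L$ we have $q_2=-B\,{}^tNq_0+Bc$. By $(*)$, $c=0$ and $B\,{}^tN$ is conformal or anticonformal. Its determinant is $1$, so it is a rotation $q\mapsto\rho q$. Comparing the coefficients of $\bar q$ in ${}^tNq=N(\rho q)$ gives $\rho=1$. Hence $N$ is symmetric and the recurrence is
$$N(q_{n+1}+q_{n-1})=\overline{a/q_n}.$$
Its right-hand side is homogeneous of degree $-1$. So at any closed orbit $q$, the linearized recurrence has the unbounded solution $\delta_n=(-1)^nn\,q$. This contradicts stability.\\

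\noindent\textbf{The case $S\neq0$.} Now $\varepsilon_1,\varepsilon_2\geq1$ and $k\geq3$. Since $\varepsilon_{k-1}\geq1$, the bound on the weight forces
$$m=1,\qquad \varepsilon_1=\varepsilon_2=1,\qquad k=3 .$$
So each of $N$ and $S=NB_2N$ is conformal or anticonformal. By Lemma \ref{holomorphic}, $S$ is conformal. Being symmetric, it is a real scalar. Dividing (\ref{rec}) by a real constant, we may assume that $S=-1$.

By (\ref{Bj}), the equality $B_3=0$ now reads $B^2={}^tNB$. So $N$ is orthogonal. The orbit of $L$ with $q_0=q_1=0$ has $q_2=Bc$ and $q_3=B(c-Bc)$. By $(*)$, we get $Nc=c$. There are three possibilities.
\begin{itemize}
\item $N$ is a reflection. After a rotation of the plane, $Nq=\bar q$ and $c$ is real. The complex conjugate of the recurrence is then (\ref{M}).
\item $N$ is a rotation and $c\neq0$. Then $N=1$, and a rotation of the plane makes $c$ real. By Lemma \ref{skew}, $a$ is real. The recurrence is (\ref{R}).
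\item $N$ is a rotation $q\mapsto\eta q$ and $c=0$. Let $q$ be a closed orbit. For real $\rho$ and $\phi$, the sequence $q_n=\rho e^{in\phi}q$ is an orbit if and only if
$$\big(1+2\Re(\eta e^{i\phi})\big)\rho^2|q|^2=\bar a .$$
This holds at $(\phi,\rho)=(0,1)$, and $a\neq0$. So the equation defines a smooth function $\rho(\phi)$ near $\phi=0$. Differentiating this family of orbits gives the unbounded solution $\delta_n=(\rho'(0)+in)q$ of the linearized recurrence. This contradicts stability.
\end{itemize}
The proof of Theorem \ref{theorem} is complete. \hfill$\square$\\

\begin{rem}
Integrability was used only to obtain the rationality of $F$ and the equality $\lambda(f)=1$. When $F$ is rational, part (ii) therefore holds also for rational first integrals, and even under the sole assumption of zero algebraic entropy.
\end{rem}

\section{Some examples}\label{examples}

\subsection{A wire in a round lattice}

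Take a lattice with the same beta function $\beta$ and the same phase advance $\mu\notin\pi\Z$ in both planes. Let its reference orbit cross the plane of the lens at the real point $q=d$. A wire through the origin, parallel to the beam, has the potential $U=s\log|q|$, where $s$ is proportional to the current. The recurrence is
$$q_{n+1}+q_{n-1}-2d=2\cos\mu\,(q_n-d)+\frac{s\beta\sin\mu}{\bar q_n}.$$
For $\mu=2\pi/3$ this is (\ref{R}) with $c=3d$ and $a=s\beta\sqrt3/2$. With $P=u\bar v-a$ and $Q=c-u-v$, the first integrals are
$$|PQ|^2\qquad\text{and}\qquad c\,\Re(PQ)+2\,\Im P\ \Im(\bar vQ).$$
For instance, $a=2$ and $c=5$ give the stable closed orbit $q=2$, with $\kappa=1/2$. Its tunes $\theta_j/2\pi$ are approximately $0.385$ and $0.290$.

For a general $\mu$ we have $B_j=\beta\sin j\mu$. If $\sin2\mu\,\sin3\mu\neq0$, both weights are at least $3$. By Proposition \ref{weight}, the map is then not integrable, whatever the position of the wire and the non-zero current.

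\subsection{An invariant region in the median plane}

Let $a,c>0$ with $c^2>4a$. For real $u$ and $v$, formula (\ref{PQ}) shows that the bounded region
$$\{u>0,\ v>0,\ uv>a,\ u+v<c\}$$
is invariant under (\ref{R}). It contains the stable closed orbit. In this region the position ranges between the two roots of $q^2-cq+a$. So the size of the region is comparable to the distance from the wire, and it does not shrink as the current tends to zero, although the bare tunes lie on a third order resonance.

\subsection{Other lenses}

Sextupoles, octupoles and their finite combinations have a polynomial $F$ of degree at least $2$. By Lemmas \ref{rational}, \ref{entropy} and \ref{infinity}, such a lens is not integrable in any non-degenerate lattice. Every weight is at least $1$, so Proposition \ref{weight} gives the same conclusion for a lens made of three or more distinct wires.

The complexified McMillan map $q_{n+1}+q_{n-1}=aq_n/(1+q_n^2)$ has two poles and is integrable. It falls under Lemma \ref{holomorphic}, so it has no stable nonlinear closed orbit. By Theorem \ref{theorem}(ii), no other non-degenerate lattice can remedy this for a lens with two poles.

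\end{document}
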